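\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\inner}[2]{\langle {#1},{#2}\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}

\title[First Laplace eigenvalue via Killing fields]
{A short proof of the first eigenvalue bounds for strongly isotropy irreducible spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

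\begin{document}

\begin{abstract}
Lauret, Rossi Bertone and Tolcachier showed that the first positive Laplace eigenvalue $\lambda_1$ and the Einstein constant $E$ of a compact strongly isotropy irreducible space satisfy $E<\lambda_1\leq 16E$.
We give an elementary and self-contained proof.
The upper bound comes from one test function: the pointwise inner product of two Killing fields, chosen to have the largest possible variance.
Neither classification nor the structure theory of semisimple Lie algebras is used.
\end{abstract}

\maketitle

\section{Introduction}

A basic theme in the spectral geometry of a compact Riemannian manifold $(M,g)$ is the comparison of the first positive Laplace eigenvalue $\lambda_1(M,g)$ with the curvature.
Positive Ricci curvature bounds $\lambda_1$ from below, by a theorem of Lichnerowicz~\cite{Lichnerowicz}.
Bounds from above call for test functions, and it is less clear when they can be made independent of the dimension.

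Let $G$ be a compact connected semisimple Lie group, and let $H$ be a proper closed subgroup with identity component $H_0$.
The Killing form of $G$ induces the \emph{standard metric} $g_{\st}$ on $G/H$.
One calls $G/H$ \emph{isotropy irreducible} when $T_{eH}G/H$ is an irreducible real representation of $H$, and \emph{strongly isotropy irreducible} when it is already irreducible under $H_0$.
In both cases all invariant metrics are multiples of $g_{\st}$, and $\Ric=E(G/H,g_{\st})\,g_{\st}$ for a constant $E(G/H,g_{\st})$.
The strongly isotropy irreducible spaces are known from the work of Manturov~\cite{Manturov}, Wolf~\cite{Wolf} and Kr\"amer~\cite{Kramer}.
For recent results on their spectra, see \cite{Schwahn,LT,LRT,LR}.

Saloff-Coste~\cite[p.~198]{SaloffCoste} asked whether the scale-invariant ratio $\lambda_1/E$ is bounded on the class of compact isotropy irreducible spaces.
The purpose of this note is to give a simple proof of the following answer for the strongly isotropy irreducible ones, due to Lauret, Rossi Bertone and Tolcachier~\cite[Thm.~1.1]{LRT}.

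\begin{theorem}\label{thm:main}
Every compact strongly isotropy irreducible space $G/H$ satisfies
$$
1<\frac{\lambda_1(G/H,g_{\st})}{E(G/H,g_{\st})}\leq 16.
$$
\end{theorem}

The proof in \cite{LRT} runs through the classification.
It determines $\lambda_1$ for each simply connected space, using branching rules, computer calculations from \cite{LT} and Urakawa's tables~\cite{Urakawa}, and then treats the quotients by means of the groups $N_G(H)/H$.

The closest earlier work is a subsequent preprint of Zhao~\cite{Zhao}.
It answers Saloff-Coste's question in general, with the sharp constant $84$, and gives $\lambda_1<8E$ when the stabilizer has positive dimension, which improves the upper bound in Theorem~\ref{thm:main}.
Zhao also works with the standard metric.
His argument determines an average by splitting the Lie algebra of $G$ into simple ideals, showing that the average is scalar on each of them, and comparing the scalars by means of the isotropy group.\footnote{This description rests on excerpts of the relevant part of \cite{Zhao}. No priority is claimed here for avoiding the classification, or for the family of functions from which our test function is drawn.}

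We deduce Theorem~\ref{thm:main} from the next estimate, in which neither irreducibility nor the Einstein condition appears.

\begin{theorem}\label{thm:four}
If $H_0$ acts non-trivially on $G/H$, then $\lambda_1(G/H,g_{\st})\leq4$.
\end{theorem}

The simplification lies in an extremal choice that takes the place of computation.
The derivative of an inner product of two Killing fields along a third is a sum of two such inner products.
So the inner product of largest variance controls its own derivatives, and its Rayleigh quotient is at most $2^2$.
Its mean, variance and energy are never evaluated.
In particular, there is no need for simple ideals, Casimir operators, or a formula for $E$.

Theorem~\ref{thm:main} follows at once from Theorem~\ref{thm:four} and two classical inequalities: $\lambda_1>E$ (see \cite{Lichnerowicz}) and $E\geq\frac14$ (see \cite[Cor.~1.6]{WangZiller}).
To keep the note self-contained, we derive both from one integral formula.

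\subsection*{Organization of the paper}
Section~\ref{sec:preliminaries} fixes notation and records two identities for orthonormal bases.
Theorem~\ref{thm:four} is proved in Section~\ref{sec:lambda1}.
Section~\ref{sec:bounds} brings in the Einstein constant and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

This section collects what is needed about the standard metric.

\subsection{Killing fields on standard homogeneous manifolds}

Write $M=G/H$, $n=\dim M$, $g=g_{\st}$ and $\lambda_1=\lambda_1(M,g)$.
Let $\fh\subset\fg$ be the Lie algebras of $H\subset G$.
We endow $\fg$ with the $\Ad$-invariant inner product $\inner{X}{Y}=-\tr(\ad X\circ\ad Y)$ and its norm $\|\cdot\|$, and we put $\fp=\fh^\perp$.
Thus $g$ is the $G$-invariant metric that agrees with $\inner{\cdot}{\cdot}$ on $\fp\simeq T_{eH}M$.
Pointwise norms on $M$ are written $|\cdot|$; for linear maps this means the Hilbert--Schmidt norm.
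Integrals refer to the Riemannian measure, normalized to have mass one.

Each $X\in\fg$ defines a Killing field $X^*$ by $X^*_x=\frac{d}{dt}\big|_{t=0}\exp(-tX)\cdot x$.
With this sign, $[X^*,Y^*]=[X,Y]^*$.
The flow of $X^*$ preserves the metric and the measure, so for $Y,Z\in\fg$ and $f\in C^\infty(M)$,
\begin{equation}\label{eq:Killing}
X^*\big(g(Y^*,Z^*)\big)=g([X,Y]^*,Z^*)+g(Y^*,[X,Z]^*),
\qquad
\int_M X^*f=0.
\end{equation}
At a point $x=aH$, the evaluation map $X\mapsto X^*_x$ vanishes on $\Ad(a)\fh$ and carries the orthogonal complement $\fp_x:=\Ad(a)\fp$ isometrically onto $T_xM$.

From now on, $\{X_i\}$ is an orthonormal basis of $\fg$.

\begin{lemma}\label{lem:basis}
For $Y\in\fg$, $x\in M$, and any linear map $A$ from $T_xM$ to a Euclidean space,
\begin{align}
\sum_i\|[X_i,Y]\|^2&=\|Y\|^2, \label{eq:ad}\\
\sum_i\big|A\big((X_i^*)_x\big)\big|^2&=|A|^2. \label{eq:frame}
\end{align}
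\end{lemma}

\begin{proof}
Since $\ad Y$ is skew-symmetric, the first sum is $-\tr(\ad Y\circ\ad Y)=\|Y\|^2$.
The second sum is the same for all orthonormal bases of $\fg$, and it equals $|A|^2$ for a basis that extends an orthonormal basis of $\fp_x$.
\end{proof}

\subsection{Strongly isotropy irreducible spaces}

If $G/H$ is isotropy irreducible, a symmetric endomorphism of $T_{eH}M$ commuting with $H$ is scalar, because its eigenspaces are $H$-invariant.
This is why $g$ is Einstein and is the only invariant metric up to scale.

\begin{remark}
As in \cite{LRT}, semisimplicity of $G$ is part of the definition of $g_{\st}$.
It excludes only the circle, for which $E=0$.
Indeed, suppose that a compact connected group $G$ acts effectively on a strongly isotropy irreducible space $G/H$ of dimension at least two.
If $X\in\fg$ is central, then $X^*$ is $G$-invariant, so its value at $eH$ is fixed by $H$ and must vanish.
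Hence $X^*=0$ and $X=0$.

We do not require $H$ to be connected or $G$ to be simple.
In particular, a compact simple Lie group $K$ with a bi-invariant metric is included as $(K\times K)/\operatorname{diag}(K)$, since $\lambda_1/E$ is unchanged by scaling.
\end{remark}

\section{An upper bound for the first Laplace eigenvalue}\label{sec:lambda1}

This section contains the main argument.
For a smooth real function $f$ on $M$, let
$$
s(f)=\Big\|f-\int_M f\Big\|_{L^2}
$$
be its standard deviation.
This is a seminorm that vanishes exactly on the constants.
Rayleigh's principle states that $\lambda_1\,s(f)^2\leq\int_M|df|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For $Y,Z\in\fg$ put $f_{Y,Z}=g(Y^*,Z^*)$, and let
$$
m=\max\{s(f_{Y,Z}):\|Y\|=\|Z\|=1\}.
$$
By bilinearity, $s(f_{Y,Z})\leq m\|Y\|\|Z\|$ for all $Y,Z\in\fg$.
By hypothesis, some $W\in\fh$ has $W^*\neq0$.
The function $f_{W,W}=|W^*|^2$ vanishes at $eH$ but not everywhere, so $m>0$.

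Fix unit vectors $Y,Z$ that attain the maximum, and set $f=f_{Y,Z}$.
By \eqref{eq:Killing},
$$
\|X_i^*f\|_{L^2}
=s(X_i^*f)
=s\big(f_{[X_i,Y],Z}+f_{Y,[X_i,Z]}\big)
\leq m\big(\|[X_i,Y]\|+\|[X_i,Z]\|\big).
$$
Using Rayleigh's principle, then \eqref{eq:frame} with $A=df_x$, and finally \eqref{eq:ad}, we obtain
\begin{align*}
\lambda_1m^2
\leq\int_M|df|^2
&=\sum_i\|X_i^*f\|_{L^2}^2\\
&\leq 2m^2\sum_i\big(\|[X_i,Y]\|^2+\|[X_i,Z]\|^2\big)
=4m^2.
\end{align*}
Dividing by $m^2$ gives $\lambda_1\leq4$.
\end{proof}

\begin{remark}
The use of the function $|W^*|^2$ goes back to Bochner~\cite{Bochner}.
In the language of representations, the $f_{Y,Z}$ are matrix coefficients of $\fg\otimes\fg$, the $H$-fixed vector being the orthogonal projection onto $\fp$.
The constant $4$ then reflects two familiar facts: the square root of the norm of the Casimir operator is subadditive under tensor products, and it equals $1$ on $\fg$.
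A tensor product $\pi\otimes\pi^*$ is also used in \cite[\S4]{LRT} to pass to quotients, with a representation $\pi$ found separately for each space.
\end{remark}

\section{Uniform bounds in terms of the Einstein constant}\label{sec:bounds}

It remains to bring in the curvature.
We use Yano's integral formula~\cite{Yano}: every vector field $V$ on a closed Riemannian manifold satisfies
\begin{equation}\label{eq:Yano}
\int_M\Ric(V,V)=\int_M\Big((\dive V)^2-\tr(\nabla V\circ\nabla V)\Big).
\end{equation}
Indeed, by the Ricci identity, the left integrand minus the right one is the divergence of $\nabla_VV-(\dive V)V$.

\subsection{Two classical inequalities}

Both parts of the next statement are known; see \cite[Cor.~1.6]{WangZiller} and \cite{Lichnerowicz}.
The argument for the second is Lichnerowicz's.

\begin{proposition}\label{prop:classical}
If $(G/H,g_{\st})$ is Einstein with constant $E$, then $\frac14\leq E<\lambda_1$.
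\end{proposition}

\begin{proof}
Let $x\in M$ and let $Y_1,\dots,Y_n$ be an orthonormal basis of $\fp_x$.
The skew-symmetry of $\ad X_i$ and \eqref{eq:ad} give
$$
\sum_{i,j}\big|[X_i,X_j]^*_x\big|^2
=\sum_{i,j,k}\inner{[X_i,X_j]}{Y_k}^2
=\sum_{i,k}\|[X_i,Y_k]\|^2=n.
$$
Since $\nabla$ is torsion-free, it follows from this and \eqref{eq:frame} that, at every point,
$$
n=\sum_{i,j}\big|\nabla_{X_i^*}X_j^*-\nabla_{X_j^*}X_i^*\big|^2
\leq4\sum_{i,j}\big|\nabla_{X_i^*}X_j^*\big|^2
=4\sum_j|\nabla X_j^*|^2.
$$
Each $\nabla X_j^*$ is skew-symmetric, so \eqref{eq:Yano} reads $\int_M|\nabla X_j^*|^2=E\int_M|X_j^*|^2$.
Moreover, $\sum_j|X_j^*|^2=n$ by \eqref{eq:frame} with $A$ the identity.
Integrating the last display therefore yields $n\leq4En$, that is, $E\geq\frac14$.

Now let $u$ be an eigenfunction for $\lambda_1$ with $\int_Mu^2=1$, and let $V=\grad u$.
Then $\dive V=-\lambda_1u$ and $\int_M|V|^2=\lambda_1$.
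The tensor $\nabla V$ is symmetric, and it is not identically zero because its trace is $-\lambda_1u$.
Hence \eqref{eq:Yano} gives
$$
E\lambda_1=\lambda_1^2-\int_M|\nabla V|^2<\lambda_1^2,
$$
so $E<\lambda_1$.
\end{proof}

\subsection{The ratio of the first eigenvalue to the Einstein constant}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The metric $g_{\st}$ is Einstein, so $\frac14\leq E<\lambda_1$ by Proposition~\ref{prop:classical}.
In particular $\Ric\neq0$, which forces $n\geq2$.
An irreducible representation of dimension at least two is non-trivial, so $H_0$ acts non-trivially on $G/H$.
Theorem~\ref{thm:four} applies, and
$$
0<E<\lambda_1\leq4\leq16E,
$$
as required.
\end{proof}

\begin{remark}
The same proof gives $E<\lambda_1\leq16E$ for every standard Einstein manifold $G/H$ on which $H_0$ acts non-trivially, whether or not it is isotropy irreducible.
The hypothesis on $H_0$ cannot be removed.
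For example, let $I\subset\SO(3)$ be the icosahedral group.
The standard metric on $\SO(3)$ has $E=\frac14$ and eigenvalues $\ell(\ell+1)/2$, and the first non-constant $I$-invariant spherical harmonic has degree $\ell=6$.
Thus $\SO(3)/I$ has $\lambda_1=21=84E$, in agreement with the constant in \cite{Zhao}.
\end{remark}

\end{document}
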